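\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\OO{{\mathcal O}}
\def\V{{\mathcal V}}
\def\PP{{\mathbb P}}
\def\R{{\mathbb R}}
\def\dist{\mathop{\rm dist}\nolimits}
\def\hgt{\mathop{\rm ht}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\rank{\mathop{\rm rank}\nolimits}
\let\ov\overline

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\stm{\refstepcounter{theorem}\paragraph{\thetheorem}}
\def\proof{\paragraph{Proof}}
\def\qed{\hfill$\square$}

\begin{document}

\centerline{\large\bf Stability of direct images under finite morphisms}

\centerline{\large\bf in dimension at least two}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\pi:X\to Y$ be a finite surjective morphism of normal projective
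varieties of dimension $d\ge2$, over an algebraically closed field of any
characteristic. We study the higher dimensional form of Beauville's problem
on the stability of direct images. For a line bundle $L$, we show that the
margin by which $\pi_*L$ is slope stable is comparable to the distance from
the numerical class of $L$ to the classes that come from intermediate covers.
Far from those classes, $\pi_*L$ is strongly stable, and $\pi_*$ preserves the
Harder-Narasimhan filtration of $V\otimes L$ for a given sheaf $V$. The
Harder-Narasimhan types in the remaining classes are governed by finitely many
cosets of sublattices.

In rank $r\ge2$ there is no obstruction at all. For every $\pi$, separable or
not, there are reflexive sheaves of rank $r$ and any prescribed determinant
whose direct images are stable, and these can be taken locally free if
$r\ge d$. This applies in particular to the Frobenius morphism of any such
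variety.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic, and let
$\pi:X\to Y$ be a finite surjective morphism of degree $n>1$ between normal
projective varieties over $k$. Let $H$ be an ample divisor on $Y$. Stability
will always mean slope stability with respect to $H$ or its pullback. We ask
for which sheaves $V$ on $X$ the direct image $\pi_*V$ is stable, and whether
such sheaves exist at all.

For curves the question goes back to Beauville [Be] (see also Remark 1.4 of
[L-P]). He conjectured that $\pi_*V$ is stable for a general $V$ when $Y$ has
genus at least $2$, and proved this in several cases, including that of \'etale
covers. Coskun, Larson and Vogt [C-L-V-1] proved it for a general cover in any
component of the Hurwitz space. Their survey [C-L-V-2] records the case of an
arbitrary cover of curves as open, and we do not settle that case here.

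We treat arbitrary covers in dimension $d\ge2$. The earlier results known to us
in these dimensions concern special morphisms. Schwarzenberger [Sc] studied the
direct images of line bundles under double covers of the plane. Sun [Su] proved
that the Frobenius direct image of $V$ is stable if the canonical class has
positive degree and the tensor products of $V$ with the truncated symmetric
powers of the cotangent bundle are stable.

Two examples show that the answer cannot depend on $Y$ alone, as it is expected
to do for curves. Under a finite morphism $\PP^2\to\PP^2$, the direct image of
every line bundle splits, by Horrocks' criterion. Under the double cover
$\PP^1\times\PP^1\to\PP^2$, the direct image of $\OO(a,b)$ is stable as soon as
$|a-b|\ge2$. We will see that the difference lies in the Picard numbers.

Let $N(X)$ be the lattice of line bundles on $X$ modulo numerical equivalence,
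and fix a norm on $N(X)_{\R}$. By an {\it intermediate cover} we mean a
factorization
$$X\stackrel{\rho}{\to}X_1\to Y$$
of $\pi$ into finite surjective morphisms, with $X_1$ normal and $\deg\rho>1$.
The case $X_1=Y$ is allowed. Put
$$\A=\bigcup_{\rho}\ \rho^*N(X_1)_{\R}\ \subset\ N(X)_{\R}.$$
This is a finite union of linear subspaces (see \ref{arrangement}). We write
$\dist(L)$ for the distance from the class of a line bundle $L$ to $\A$.

For a saturated subsheaf $S$ of a reflexive sheaf $E$, we call
$\rank(S)\mu(E)-\deg S$ the {\it defect} of $S$. The {\it margin} $s(E)$ is the
least defect of a saturated subsheaf other than $0$ and $E$. Thus $E$ is stable
if and only if $s(E)>0$. Our first theorem determines, up to constants, the
least defect of those subsheaves of a direct image that do not come from $X$.

\begin{theorem}\label{main}
Let $V\ne0$ be a reflexive sheaf on $X$. For a line bundle $L$ on $X$, let
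$m(L)$ be the least defect of a saturated subsheaf of $\pi_*(V\otimes L)$ which
is not the direct image of a subsheaf of $V\otimes L$. There are constants
$c,C>0$ such that for every $L$ we have
$$c\,\dist(L)-C\ \le\ m(L)\ \le\ C\,\dist(L)+C.$$
If $\dist(L)>C/c$, then the Harder-Narasimhan filtration of $\pi_*(V\otimes L)$
is the direct image of that of $V\otimes L$, and $\pi_*(V\otimes L)$ is stable
if and only if $V$ is stable.
\end{theorem}

Neither $\pi$ nor $V$ nor $L$ is assumed to be general. For $V=\OO_X$ we have
$m(L)=s(\pi_*L)$, and the outcome is as follows.

\begin{corollary}\label{rank one}
The margins $s(\pi_*L)$ are unbounded above if and only if every intermediate
cover $X_1$ has smaller Picard number than $X$. In that case $\pi_*L$ is stable
for all $L$ whose class lies outside finitely many cosets of sublattices of
smaller rank in $N(X)$. In positive characteristic, these cosets can be so
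chosen that all Frobenius pullbacks of $\pi_*L$ are stable as well.
\end{corollary}

The next theorem includes the classes near $\A$, and so it has content even
when $\A$ is the whole space. By the {\it type} of $E$ we mean the list of the
ranks and the relative slopes $\mu_i-\mu(E)$ of its Harder-Narasimhan factors,
together with the information whether $E$ is stable.

\begin{theorem}\label{cosets}
Let $V\ne0$ be a reflexive sheaf on $X$. There is a partition of $N(X)$ into
finitely many pieces, each a finite Boolean combination of cosets of the
subgroups $\rho^*N(X_1)$, with the following property. The set of types of the
sheaves $\pi_*(V\otimes L)$, where $L$ runs over a class $\ell\in N(X)$, depends
only on the piece that contains $\ell$.
\end{theorem}

As the first of our two examples shows, there may be no line bundle with stable
direct image. This failure is confined to rank one.

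\begin{theorem}\label{higher rank}
Let $V_0$ be a reflexive sheaf of rank $r\ge2$ on $X$, and let $C_0\ge0$ satisfy
$s(\pi_*V_0)\ge-C_0$. Let $D\in|m\pi^*H|$ be a prime divisor. Then for all
sufficiently large $b$, the kernel $V$ of a general homomorphism
$V_0\to\OO_D(b\pi^*H)$ satisfies
$$s(\pi_*V)\ \ge\ \frac{m(H^d)}{r}-C_0.$$
Consequently, for every $r\ge2$ and every line bundle $\Lambda$ on $X$, there
are stable reflexive sheaves of rank $r$ and determinant $\Lambda$ whose direct
images are stable with arbitrarily large margin. They can be chosen locally
free if $r\ge d$.
\end{theorem}

In particular, every normal projective variety of dimension $\ge2$ in positive
characteristic carries vector bundles whose direct image under a given iterate
of the Frobenius is stable. No hypothesis on the cotangent sheaf is needed. The
corresponding statement is false for $\PP^1$. Note that Theorem
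\ref{higher rank} is about a particular family of sheaves, and makes no claim
about all components of a moduli space.

Section 2 compares the defects of subsheaves under modification, pullback and
direct image. Section 3 describes $\A$ by Galois theory, and bounds numerical
classes in terms of degrees of divisors. Theorem \ref{main}, Corollary
\ref{rank one} and Theorem \ref{cosets} are proved in section 4. There we start
from the splitting of a direct image on the Galois closure, which is the
standard tool in the \'etale case (see [Be]). Theorem \ref{higher rank} is
proved in section 5, which depends only on section 2. The use of elementary
transformations along a divisor to construct bundles of rank at least $d$ is
due to Maruyama [M].

\section{Defects and heights of sheaves}

\stm{\bf Covers and degrees.} From now on $d\ge2$. A {\it cover} is a normal
variety $Z$ with a finite surjective morphism to $Y$. We again write $H$ for the
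pullback of $H$ to $Z$. For a Weil divisor $A$ on $Z$ we put
$$\deg A=(A\cdot H^{d-1})/\deg(Z/Y).$$
If $\rho:Z\to Z_1$ is a morphism of covers, the projection formula gives
$\deg\rho^*A_1=\deg A_1$ and $\deg\rho_*A=\deg\rho\cdot\deg A$. The number
$h=\deg H$ is the same on all covers, and equals the intersection number
$(H^d)$ on $Y$.

Unless stated otherwise, a {\it sheaf} on a cover is coherent and reflexive.
Such a sheaf is determined by its stalks at the points of codimension one, and
these are free modules over discrete valuation rings. Pullbacks, determinants
and twists by Weil divisors are understood to be followed by the double dual.

\stm{\bf Defects.} Let $V$ be a sheaf of rank $r$ on $Z$, with generic fiber
$V_\eta$. Its saturated subsheaves are the sheaves $V_U=V\cap U$, where $U$ runs
over the $k(Z)$-subspaces of $V_\eta$. We write
$$\delta_V(U)=\dim U\cdot\mu(V)-\deg V_U.$$
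These are rational numbers with bounded denominators. They are bounded below,
by the existence of the Harder-Narasimhan filtration. For a line bundle $L$,
the subspaces of $V_\eta$ and of $(V\otimes L)_\eta$ correspond naturally, and
corresponding subspaces have the same defect.

The {\it profile} of $V$ is the finite set
$$\Pi(V)=\{\,(\dim U,-\delta_V(U))\ |\ \delta_V(U)\le0\,\}.$$
It consists of $(0,0)$ and $(r,0)$ alone if and only if $V$ is stable. Its
concave envelope is the Harder-Narasimhan polygon of $V$, with $\mu(V)$
subtracted from all slopes. Each vertex of this polygon is attained by a unique
subspace, and these subspaces give the Harder-Narasimhan filtration. In
particular the profile determines the type.

\stm\label{functoriality}{\bf Pullbacks and direct images.}
Let $\rho:Z\to Z_1$ be a morphism of covers. If $E$ is a sheaf on $Z_1$, then
$E/E_U$ is free in codimension one. Hence $\rho^*(E_U)$ is saturated in
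$\rho^*E$, and
\begin{equation}\label{pull}
\delta_{\rho^*E}(U\otimes k(Z))=\delta_E(U).
\end{equation}
If $W$ is a sheaf of rank $w$ on $Z$, then
$$\deg\rho_*W=\deg\rho\cdot\deg W+w\deg\rho_*\OO_Z.$$
To see this, choose a basis of $W_\eta$ and compare $W$ with $\OO_Z^w$ by
counting lengths in codimension one. Now let $V$ be a sheaf on $Z$. The generic
fiber of $\rho_*V$ is $V_\eta$ viewed over $k(Z_1)$, and for a $k(Z)$-subspace
$U$ we have $(\rho_*V)_U=\rho_*(V_U)$. The degree formula therefore gives
\begin{equation}\label{push}
\delta_{\rho_*V}(U)=\deg\rho\cdot\delta_V(U)
\quad\mbox{for every $k(Z)$-subspace }U\subset V_\eta.
\end{equation}
A saturated subsheaf of $\rho_*V$ is the direct image of a subsheaf of $V$
exactly when its generic fiber is a $k(Z)$-subspace.

\stm\label{close}{\bf Close sheaves.} Let $A$ be an effective Weil divisor. Two
sheaves $V,V'$ of rank $r$ with the same generic fiber are {\it $A$-close} if
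$V(-A)\subset V'\subset V(A)$. The sheaves $V_U$ and $V'_U$ are then $A$-close
for every $U$, so their degrees differ by at most $\dim U\cdot\deg A$. It
follows that
\begin{equation}\label{compare}
|\delta_V(U)-\delta_{V'}(U)|\le2r\deg A.
\end{equation}
If $V,V'$ are $A$-close and $V',V''$ are $A'$-close, then $V,V''$ are
$(A+A')$-close.

\stm\label{height}{\bf Heights.} The {\it height} $\hgt V$ is the least degree
of an effective divisor $A$ such that $V$ is $A$-close to the free sheaf on some
basis of $V_\eta$. It is finite. For a line bundle $M$ and a morphism of covers
$\rho:Z\to Z_1$ we have
\begin{equation}\label{heights}
\hgt(V\otimes M)\le\hgt V+\hgt M,\qquad
\hgt\rho_*V\le\deg\rho\cdot\hgt V+\hgt\rho_*\OO_Z.
\end{equation}
The first inequality is clear. For the second, let $V$ be $A$-close to
$\OO_Z^r$. Since $A\le\rho^*\rho_*A$, the sheaf $\rho_*V$ is $\rho_*A$-close to
$(\rho_*\OO_Z)^r$, and the inequality follows.

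\begin{lemma}\label{minors}
Let $\E=M_1\oplus\cdots\oplus M_t$ be a sum of line bundles of equal degree on a
cover, and let $U\subset\E_\eta$ be a subspace. Then $\delta_\E(U)\ge0$. Suppose
that the summands are grouped into blocks, and that $U$ is not the sum of its
intersections with the blocks. Then there are summands $M_a,M_b$ in different
blocks, and effective Weil divisors $A,A'$, such that
$$M_b\otimes M_a^{-1}\cong\OO(A'-A)\quad\mbox{and}\quad
\deg A=\deg A'=\delta_\E(U).$$
\end{lemma}

\proof Choose a set $I$ of indices such that $U$ projects isomorphically onto
the generic fiber of $\bigoplus_{a\in I}M_a$. This projection induces a nonzero
map $\det\E_U\to\bigotimes_{a\in I}M_a$. Its divisor of zeros $A$ has degree
$|I|\mu(\E)-\deg\E_U=\delta_\E(U)$, which proves the first assertion.

Let $e_a$ generate the generic fiber of $M_a$. Then $U$ has a basis
$$u_a=e_a+\sum_{b\notin I}x_{ab}e_b\qquad(a\in I).$$
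Under the additional hypothesis, some $u_a$ does not lie in a single block. So
$x_{ab}\ne0$ for some $a\in I$ and $b\notin I$ in different blocks. The minor of
this basis on the set $I'=(I-\{a\})\cup\{b\}$ is $\pm x_{ab}$. Hence the map
$\det\E_U\to\bigotimes_{i\in I'}M_i$ is also nonzero, and its divisor of zeros
$A'$ has degree $\delta_\E(U)$. Comparing the two maps gives the required
isomorphism. \qed

\section{Numerical classes and intermediate covers}

\stm\label{facts}{\bf Standard facts.} Let $Z$ be a cover. We use the following
results, for which see section 9.6 of [K].

(i) The group $N(Z)$ is free of finite rank.

(ii) The numerically trivial line bundles on $Z$ form a bounded family. In
particular there is an $a>0$ such that $P(aH)$ is globally generated for all of
them.

(iii) A line bundle $M$ with $(M\cdot H^{d-1})=(M^2\cdot H^{d-2})=0$ is
numerically trivial.

For a morphism of covers $\rho:Z\to Z_1$, the map $\rho^*:N(Z_1)\to N(Z)$ is
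injective, by the projection formula. As $Z_1$ is normal, a line bundle $M$ on
$Z$ has a norm, which is a line bundle on $Z_1$ ([EGA] II, 6.5). If $\rho$ is
Galois, the pullback of the norm is the product of the conjugates of $M$. If
$\rho$ is purely inseparable, it is $M^{\deg\rho}$.

\begin{lemma}\label{norms}
Fix a cover $Z$ and a norm $\|\cdot\|$ on $N(Z)_\R$. There is a constant $C$
such that the following hold for every line bundle $M$ on $Z$.

(1) $\hgt M\le C(1+\|M\|)$.

(2) If $Z'\to Z$ is any morphism of covers, and the pullback of $M$ to $Z'$ is
$\OO(A'-A)$ with $A,A'$ effective Weil divisors, then
$\|M\|\le C(\deg A+\deg A')$.
\end{lemma}

\proof (1) Let $P$ be numerically trivial. By \ref{facts}(ii), both $P(aH)$ and
$\OO(aH)$ have nonzero sections, whose divisors have degree $ah$. So
$\hgt P\le2ah$. Choose line bundles $M_i$ whose classes form a basis of $N(Z)$.
Any $M$ can be written as $P\otimes\bigotimes M_i^{a_i}$, with $\sum|a_i|$
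bounded by a constant multiple of $\|M\|$. Now use (\ref{heights}).

(2) Consider the linear forms $M\mapsto(M\cdot B_1\cdots B_{d-1})$ on $N(Z)_\R$,
where the $B_j$ are ample divisors. Their common kernel is a rational subspace.
Every line bundle is a difference of ample ones, so an integral class in this
kernel satisfies the hypothesis of \ref{facts}(iii). The kernel is therefore
zero, and finitely many of the forms already have zero common kernel. It is
enough to bound each of these.

Choose $t$ such that $tH-B_j$ is ample for all the finitely many $B_j$ involved.
Replacing the $B_j$ by $tH$ one at a time shows that, for $A$ effective on $Z'$,
$$0\le(A\cdot B_1\cdots B_{d-1})\le t^{d-1}(A\cdot H^{d-1}),$$
where all divisors have been pulled back to $Z'$. Apply this to $A$ and $A'$,
and divide by $\deg(Z'/Z)$. We get
$$|(M\cdot B_1\cdots B_{d-1})|\le t^{d-1}\deg(Z/Y)\,(\deg A+\deg A'),$$
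with a constant that does not depend on $Z'$. \qed

\stm\label{arrangement}{\bf The set $\A$.} If $\pi$ is separable, there are only
finitely many intermediate covers up to isomorphism. If $\pi$ is not separable,
let $X_s$ be the normalization of $Y$ in the separable closure of $k(Y)$ in
$k(X)$. Then $\rho:X\to X_s$ is purely inseparable of degree $>1$. Taking norms
shows that $\rho^*N(X_s)$ has finite index in $N(X)$, so $\A=N(X)_\R$. In both
cases, $\A$ is the union of finitely many of the subspaces $\rho^*N(X_1)_\R$. We
fix such a finite list of intermediate covers.

As $\rho^*N(X_1)$ is a cocompact lattice in its real span, there is a constant
$C$ such that every line bundle $L$ on $X$ can be written as
\begin{equation}\label{nearest}
L=M\otimes\rho^*L'\quad\mbox{with}\quad\|M\|\le\dist(L)+C,
\end{equation}
for some $\rho$ in the list and some line bundle $L'$ on $X_1$. In particular,
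the classes within any given distance of $\A$ lie in finitely many cosets of
the groups $\rho^*N(X_1)$.

\stm\label{galois}{\bf The Galois closure.} Suppose that $\pi$ is separable. Let
$f:Z\to Y$ be the normalization of $Y$ in a Galois closure of $k(X)/k(Y)$, with
group $\Gamma$. Let $q_1,\ldots,q_n$ be the distinct $Y$-morphisms $Z\to X$.

\begin{lemma}\label{distance}
With the notation of \ref{galois}, there is a constant $C$ such that
$\dist(L)\le C\|q_i^*L\otimes q_j^*L^{-1}\|$ for all $L$ and all $i\ne j$.
\end{lemma}

\proof For a linear map $T$ between finite dimensional normed spaces, the
distance from $x$ to $\ker T$ is at most a constant multiple of $\|Tx\|$. So it
suffices to show that the kernel of $q_i^*-q_j^*$ on $N(X)_\R$ lies in $\A$.

Let $\Gamma_0\subset\Gamma$ be the Galois group of $q_i$. Write
$q_j=q_i\circ\sigma$, where $\sigma\notin\Gamma_0$, and let $\Gamma_1$ be the
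group generated by $\Gamma_0$ and $\sigma$. Then
$\rho:X=Z/\Gamma_0\to X_1=Z/\Gamma_1$ is an intermediate cover. If the class of
$L$ lies in the kernel, then the class of $q_i^*L$ is fixed by $\Gamma_1$. The
norm $L'$ of $q_i^*L$ along $Z\to X_1$ therefore satisfies
$q_i^*\rho^*L'\equiv q_i^*L^{|\Gamma_1|}$, and so
$\rho^*L'\equiv L^{|\Gamma_1|}$. The kernel is spanned by integral classes, hence
it lies in $\rho^*N(X_1)_\R$. \qed

\begin{lemma}\label{splitting}
With the notation of \ref{galois}, there is an effective divisor $R$ on $Z$ such
that, for every sheaf $W$ on $X$, the natural map
$$f^*\pi_*W\to q_1^*W\oplus\cdots\oplus q_n^*W$$
identifies the generic fibers and makes the two sheaves $R$-close. The field
$k(X)$ acts by scalars on the generic fiber of each summand.
\end{lemma}

\proof The assertions on generic fibers come from the isomorphism
$k(X)\otimes_{k(Y)}k(Z)\cong k(Z)^n$. Choose an $R$ that works for $W=\OO_X$.
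Let $y\in Y$ have codimension one. The ring $(\pi_*\OO_X)_y$ is a semilocal
Dedekind domain, so $(\pi_*W)_y$ is free over it. Above $y$, the map for $W$ is
thus isomorphic to a direct sum of copies of the map for $\OO_X$. Hence the same
$R$ works for $W$. \qed

\section{Direct images of twists by line bundles}

The lower bound in Theorem \ref{main} holds after an arbitrary finite base
change, with the same constants. We prove it in this form, as it also gives the
statement on Frobenius pullbacks.

\begin{proposition}\label{lower}
Let $\pi$ be separable and let $r\ge1$. There are constants $c,C>0$ with the
following property. Let $V$ be a sheaf of rank $r$ and $L$ a line bundle on $X$,
and put $E=\pi_*(V\otimes L)$. Let $g:Y'\to Y$ be any cover, and let $U$ be a
$k(Y')$-subspace of $(g^*E)_\eta$. Then
$$\delta_{g^*E}(U)\ge-C(1+\hgt V).$$
If $U$ is not invariant under the action of $k(X)$, then
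$$\delta_{g^*E}(U)\ge c\,\dist(L)-C(1+\hgt V).$$
The first inequality also holds when $\pi$ has degree $1$.
\end{proposition}

\proof Let $V$ be $A_0$-close to $\OO_X^r$, with $\deg A_0=\hgt V$. By Lemma
\ref{splitting}, the sheaf $f^*E$ on $Z$ is $(R+\sum_iq_i^*A_0)$-close to
$\bigoplus_i(q_i^*L)^{\oplus r}$. Choose a cover $Z'$ that maps to both $Z$ and
$Y'$ over $Y$. Let $L_i$ be the pullback of $q_i^*L$ to $Z'$, and put
$$\E=\bigoplus_{i=1}^nL_i^{\oplus r},\qquad U'=U\otimes_{k(Y')}k(Z').$$
Pullback does not change degrees, so (\ref{pull}) and (\ref{compare}) give
\begin{equation}\label{transfer}
\delta_\E(U')\le\delta_{g^*E}(U)+2rn(\deg R+n\hgt V).
\end{equation}
All the $L_i$ have degree $\deg L$. So $\delta_\E(U')\ge0$ by Lemma
\ref{minors}, and the first inequality follows.

Take the sheaves $L_i^{\oplus r}$ as the blocks of $\E$. If $U'$ is the sum of
its intersections with the blocks, then $U'$ is invariant under $k(X)$, and so
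is $U=U'\cap(g^*E)_\eta$. Hence if $U$ is not invariant, Lemma \ref{minors}
gives $i\ne j$ and effective divisors $A,A'$ on $Z'$, both of degree
$\delta_\E(U')$, with $L_i\otimes L_j^{-1}\cong\OO(A'-A)$. By Lemma
\ref{distance} and Lemma \ref{norms}(2),
$$\dist(L)\le C_1\|q_i^*L\otimes q_j^*L^{-1}\|\le C_2\,\delta_\E(U'),$$
where $C_1,C_2>0$ do not depend on $V$, $L$, $Y'$ or $U$. Together with
(\ref{transfer}), this proves the second inequality. \qed

\bigskip

{\bf Proof of Theorem \ref{main}.} Put $E=\pi_*(V\otimes L)$. By
\ref{functoriality}, $m(L)$ is the least value of $\delta_E(U)$ over the
$k(Y)$-subspaces $U$ that are not $k(X)$-subspaces.

{\it The lower bound.} If $\pi$ is separable, apply Proposition \ref{lower} with
$Y'=Y$. If $\pi$ is not separable, then $\dist(L)=0$, and we must bound the
defects of $E$ from below independently of $L$. Write $\pi=\pi_s\circ\rho$ with
$\rho:X\to X_s$ as in \ref{arrangement}, and write $L=M\otimes\rho^*L'$ with
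$\|M\|$ bounded. Then $E=\pi_{s*}(W\otimes L')$, where $W=\rho_*(V\otimes M)$.
The height of $W$ is bounded, by Lemma \ref{norms}(1) and (\ref{heights}). So
the first inequality of Proposition \ref{lower}, applied to $\pi_s$, gives the
bound.

{\it The upper bound.} Write $L=M\otimes\rho^*L'$ as in (\ref{nearest}), and let
$\pi=\pi_1\circ\rho$. Again $E=\pi_{1*}(W\otimes L')$ with
$W=\rho_*(V\otimes M)$. By Lemma \ref{norms}(1) and (\ref{heights}), $\hgt W$ is
at most a constant multiple of $1+\dist(L)$. Take a basis of $W_\eta$ that
computes $\hgt W$, and let $U$ be the $k(X_1)$-line spanned by its first vector.
This line has defect $0$ in the free sheaf on the basis. So (\ref{compare}) and
(\ref{push}) give
$$\delta_E(U)=\deg\pi_1\cdot\delta_W(U)\le2\deg\pi_1\cdot\rank W\cdot\hgt W.$$
Since $\deg\rho>1$, the line $U$ is not a $k(X)$-subspace. This proves the upper
bound.

{\it The filtration.} If $\dist(L)>C/c$, then $m(L)>0$, so every subspace with
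$\delta_E(U)\le0$ is a $k(X)$-subspace. By (\ref{push}), the sheaves $E$ and
$V\otimes L$ then have the same subspaces of defect $\le0$, and
\begin{equation}\label{profiles}
\Pi(E)=n\cdot\Pi(V).
\end{equation}
The same subspaces give the vertices of the two polygons, and one sheaf is
stable exactly when the other is. \qed

\bigskip

{\bf Proof of Corollary \ref{rank one}.} By Theorem \ref{main}, the margins
$s(\pi_*L)$ are unbounded above if and only if $\dist(L)$ is unbounded. As $\A$
is a finite union of subspaces, this happens if and only if every
$\rho^*N(X_1)_\R$ is a proper subspace. Since $\rho^*$ is injective, this is the
stated condition on Picard numbers.

Assume this condition. Then $\pi$ is separable, by \ref{arrangement}. Take $c,C$
from Proposition \ref{lower} with $r=1$. The classes with $\dist(L)\le C/c$ lie
in finitely many cosets of the lattices $\rho^*N(X_1)$. Let $L$ lie outside
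these cosets, and let $g:Y'\to Y$ be any cover for which
$k(X)\otimes_{k(Y)}k(Y')$ is a field. The generic fiber of $g^*\pi_*L$ has
dimension one over this field, so no proper nonzero $k(Y')$-subspace is
invariant under $k(X)$. By Proposition \ref{lower} with $V=\OO_X$, the sheaf
$g^*\pi_*L$ is stable. This applies to $Y'=Y$. As $\pi$ is separable, it also
applies to every purely inseparable cover, and so to the iterates of the
Frobenius. \qed

\bigskip

{\bf Proof of Theorem \ref{cosets}.} Call a function on $N(X)$
{\it constructible} if it takes finitely many values, and each of its fibers is
a finite Boolean combination of cosets of the groups $\rho^*N(X_1)$. When $X=Y$
we take this to mean that the function is constant.

Let $\V$ be a set of sheaves on $X$ of a fixed rank and of bounded height, which
is closed, up to isomorphism, under twisting by numerically trivial line
bundles. For $\ell\in N(X)$ put
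$$\Phi_\V(\ell)=\{\,\Pi(\pi_*(W\otimes L))\ |\ W\in\V\,\},$$
where $L$ is any line bundle of class $\ell$. The choice of $L$ does not matter.
We claim that $\Phi_\V$ is constructible. The theorem follows from the claim on
taking for $\V$ the set of numerically trivial twists of $V$, which has bounded
height by Lemma \ref{norms}(1).

We prove the claim by induction on $n$, allowing $n=1$. In that case $\Phi_\V$
is constant, because twisting does not change the profile. Let $n>1$. If $\pi$
is separable, the bound of Proposition \ref{lower} is uniform over $\V$. Hence
there is a $c_0$ such that (\ref{profiles}) holds for every $W\in\V$ whenever
$\dist(L)>c_0$. If $\pi$ is not separable, the same statement is vacuously true
with $c_0=0$. By \ref{arrangement}, the function $\Phi_\V$ is therefore constant
outside finitely many cosets $[M]+\rho^*N(X_1)$.

It remains to treat one such coset. The set
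$$\V_1=\{\,\rho_*(W\otimes M)\ |\ W\in\V\,\}$$
has bounded height by (\ref{heights}). By the projection formula it is closed
under numerically trivial twists, and
$$\Phi_\V([M]+\rho^*\ell_1)=\Phi_{\V_1}(\ell_1)\qquad(\ell_1\in N(X_1)).$$
As $X_1\to Y$ has degree less than $n$, the function $\Phi_{\V_1}$ is
constructible. The map $\ell_1\mapsto[M]+\rho^*\ell_1$ is injective. For an
intermediate cover $\rho':X_1\to X_2$, it takes cosets of $\rho'^*N(X_2)$ to
cosets of $(\rho'\rho)^*N(X_2)$. So the fibers of $\Phi_\V$ on our coset have
the required form, and the claim follows. \qed

\stm{\bf Primitive covers.} Suppose that no field lies strictly between $k(Y)$
and $k(X)$, as is the case when $n$ is prime. Then $\A=\pi^*N(Y)_\R$. By Theorem
\ref{main} and \ref{arrangement}, the line bundles whose direct image is not
stable fall into finitely many classes modulo $\pi^*N(Y)$. If $X$ and $Y$ are
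smooth, then by Grothendieck-Riemann-Roch the discriminant
$(2nc_2-(n-1)c_1^2)\cdot H^{d-2}$ of $\pi_*L$ depends only on the class of $L$
modulo $\pi^*N(Y)$. Hence {\it every} $\pi_*L$ of sufficiently large
discriminant is stable.

\stm{\bf Example.} Let $\pi:(\PP^1)^d\to\PP^d$ be the quotient by the symmetric
group. The subspaces $\rho^*N(X_1)_\R\subset\R^d$ are the fixed spaces of the
nontrivial subgroups, so $\A$ is the union of the hyperplanes $a_i=a_j$. The
bundle $\pi_*\OO(a_1,\ldots,a_d)$ has rank $d!$, and its margin lies between two
increasing affine functions of $\min_{i\ne j}|a_i-a_j|$. When this minimum is
large, the bundle and all its Frobenius pullbacks are stable. For $d=2$ these
are the bundles of [Sc].

\section{Direct images of elementary transformations}

When $\pi$ is inseparable, even a general divisor $D$ on $X$ need not map
birationally to its image. We must therefore understand how a linear form over
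$k(D)$ acts on subspaces over a smaller field.

\stm\label{generic rank}{\bf The generic rank of a subspace.} Let $F/F_0$ be a
finite extension of infinite fields, and let $M$ be an $F$-vector space of
dimension $r\ge2$. Put $M^\vee=\Hom_F(M,F)$. For an $F_0$-subspace $S\subset M$,
let
$$\gamma(S)=\max_{\phi\in M^\vee}\ \dim_{F_0}\phi(S).$$

\begin{lemma}\label{strict}
If $S\ne0$ and $S\ne M$, then $r\gamma(S)\ge\dim_{F_0}S+1$.
\end{lemma}

\proof The maximum is attained on a nonempty Zariski open subset of the
$F_0$-vector space $M^\vee$. As $F_0$ is infinite, this subset lies in no proper
subspace, so it contains an $F$-basis $\phi_1,\ldots,\phi_r$. Use this basis to
identify $M$ with $F^r$, and put $S_i=\phi_i(S)$. Then
$S\subset S_1\oplus\cdots\oplus S_r$, so $\dim_{F_0}S\le r\gamma(S)$.

Suppose that equality holds. Then $S=\bigoplus S_i$, and so
$(\phi_1+\lambda\phi_2)(S)=S_1+\lambda S_2$ for all $\lambda\in F$. By the
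maximality of $\dim S_1$ we get $\lambda S_2\subset S_1$ for all $\lambda$.
Hence $S_2=0$ or $S_1=F$. All the $S_i$ have the same dimension, so $S=0$ or
$S=M$. \qed

\stm\label{setting}{\bf Forms along a divisor.} Let $V_0$ and $D$ be as in
Theorem \ref{higher rank}. Let $B=\pi(D)$ with its reduced structure, and put
$F=k(D)$, $F_0=k(B)$ and $e=[F:F_0]\le n$. Let $M$ be the fiber of $V_0$ at the
generic point of $D$. Fix a trivialization of $\OO_Y(H)$ at the generic point of
$B$. It identifies each of the finite dimensional $k$-vector spaces
$$W_b=\Hom(V_0,\OO_D(bH))$$
with a subspace of $M^\vee$. The next lemma is the place where the proof of
Theorem \ref{higher rank} depends on $d\ge2$.

\begin{lemma}\label{general form}
Let $T\subset M$ be a finite dimensional $k$-subspace. For all sufficiently
large $b$, a general $\phi\in W_b$ satisfies $\dim_{F_0}\phi(S)=\gamma(S)$
simultaneously for all $F_0$-subspaces $S$ that are spanned by elements of $T$.
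\end{lemma}

\proof Fix an $F_0$-basis of $F$. For $t\in T$, the $e$ coordinates of $\phi(t)$
are $F_0$-linear forms in $\phi\in M^\vee$. As $t$ varies, these forms span a
finite dimensional $k$-vector space. The products of at most $e$ of them span a
finite dimensional $k$-vector space $\mathcal P$ of polynomial functions
$M^\vee\to F_0$. If $S\ne0$ is spanned by elements $t_i$ of $T$, then some minor
of size $\gamma(S)$ of the matrix of coordinates of the $\phi(t_i)$ is a nonzero
element of $\mathcal P$. So it is enough to show that a general $\phi\in W_b$ is
not a zero of any nonzero $P\in\mathcal P$.

As $H$ is ample on $B$, there is a $b_0$ such that $W_{b_0}$ contains an
$F_0$-basis $w_1,\ldots,w_{re}$ of $M^\vee$. Put
$\Sigma=H^0(B,\OO_B((b-b_0)H))\subset F_0$ and $\sigma=\dim_k\Sigma$. Since
$\dim B=d-1\ge1$, the number $\sigma$ tends to infinity with $b$. The space
$W_b$ contains $W'=\bigoplus_\alpha\Sigma w_\alpha$.

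For a nonzero polynomial in $j$ variables over $F_0$, the set of its zeros in
the affine $k$-space $\Sigma^j$ is closed, and is empty or of codimension at
least $\sigma$. This follows by induction on $j$. Indeed, regard it as a
polynomial in the last variable. The induction hypothesis applies to its leading
coefficient, and at a point of $\Sigma^{j-1}$ where that coefficient is nonzero
there are only finitely many roots.

Apply this to the polynomials $P(\phi_0+\sum x_\alpha w_\alpha)$, where
$0\ne P\in\mathcal P$ and $\phi_0\in W_b$. They are nonzero, because the
$w_\alpha$ form a basis of $M^\vee$. We find that the zeros of $P$ have
codimension at least $\sigma$ in each coset of $W'$, and hence in $W_b$. So the
closed subset
$$\{(P,\phi)\ |\ P(\phi)=0\}\ \subset\ (\mathcal P-\{0\})\times W_b$$
has dimension at most $\dim\mathcal P+\dim W_b-\sigma$. Once
$\sigma>\dim\mathcal P$, its image in $W_b$ is not dense. \qed

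\bigskip

{\bf Proof of Theorem \ref{higher rank}.} We keep the notation of \ref{setting}.
Put $\beta=\deg B$. From $\pi_*D=eB$ we get
\begin{equation}\label{beta}
e\beta=nmh,\qquad\mbox{and hence}\qquad\beta\ge mh.
\end{equation}
Let $0\ne\phi\in W_b$ and $V=\ker\phi$. The sheaf $V$ is reflexive, since $V_0$
is reflexive and $V_0/V$ is pure of dimension $d-1$. Consider the three sheaves
$$E_1=\pi_*(V_0(-D))\ \subset\ E=\pi_*V\ \subset\ E_0=\pi_*V_0.$$
They have the same generic fiber, of dimension $rn$, and they differ only along
$B$. Let $U$ be a subspace of dimension $u$, with $0<u<rn$. Write
$\delta_1,\delta,\delta_0$ for its defects in $E_1,E,E_0$. As
$E_1\cong E_0(-mH)$, we have
$$\delta_0\ge-C_0\quad\mbox{and}\quad\delta_1\ge-C_0.$$

{\it Step (1): The change in the defect.} Let $\ov U\subset M$ be the image of
the stalk of $(E_0)_U$ at the generic point of $B$. It is an $F_0$-subspace,
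and it does not depend on $\phi$. Put $v=\dim_{F_0}\ov U$ and
$w=\dim_{F_0}\phi(\ov U)$. At the generic point of $B$, the quotients $E_0/E_1$
and $E_0/E$ are $M$ and $F$, of lengths $re$ and $e$. The quotients
$(E_0)_U/(E_1)_U$ and $(E_0)_U/E_U$ are $\ov U$ and $\phi(\ov U)$. Therefore
\begin{equation}\label{change}
\delta_1=\delta_0+\Big(v-\frac{ue}{n}\Big)\beta,\qquad
\delta=\delta_0+\Big(w-\frac{ue}{rn}\Big)\beta.
\end{equation}

{\it Step (2): The choice of $\phi$.} If $\delta_0>2nmh$, then (\ref{beta}) and
(\ref{change}) give $\delta>nmh$ for every $\phi$, and there is nothing to
prove. For the remaining $U$ we use Grothendieck's lemma ([H-L], Lemma 1.7.9),
which says that the torsion-free quotients of a fixed coherent sheaf whose
slopes are bounded above form a bounded family. It shows that the sheaves
$(E_0)_U$ with $\delta_0\le2nmh$ form a bounded family. So there is an $a$ such
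that all the $(E_0)_U(aH)$ are globally generated.

Let $T$ be the image of $H^0(Y,E_0(aH))$ in $M$. It does not depend on $b$. For
each of the remaining $U$, the space $\ov U$ is spanned by elements of $T$. By
Lemma \ref{general form}, for $b$ large and $\phi$ general we have
$w=\gamma(\ov U)$ for all of them. Fix such a $\phi$.

{\it Step (3): The estimate.} There are three cases.

If $\ov U$ is neither $0$ nor $M$, then $rw-v\ge1$ by Lemma \ref{strict}. By
(\ref{change}) and (\ref{beta}),
$$\delta=\Big(1-\frac1r\Big)\delta_0+\frac1r\,\delta_1+\frac{rw-v}{r}\,\beta
\ \ge\ -C_0+\frac{mh}{r}.$$

If $\ov U=0$, then $v=w=0$, and
$$\delta=\delta_1+\frac{(r-1)u}{rn}\,e\beta\ \ge\ -C_0+\frac{mh}{r}.$$

If $\ov U=M$, then $w=e$, and
$$\delta=\delta_0+\frac{rn-u}{rn}\,e\beta\ \ge\ -C_0+\frac{mh}{r}.$$

Thus $s(\pi_*V)\ge mh/r-C_0$, which is the first assertion of the theorem.

{\it Step (4): Determinant and local freeness.} Take
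$V_0=\Lambda\oplus\OO_X^{r-1}$, and let $m$ be a large multiple of $r$. By
Bertini's theorem, $|mH|$ contains a prime divisor $D$ on $X$. The resulting
sheaf $V$ has determinant $\Lambda(-mH)$. So $V((m/r)H)$ has determinant
$\Lambda$, and its direct image has the same margin as $\pi_*V$. This margin
tends to infinity with $m$. By (\ref{push}), the stability of $\pi_*V$ implies
that of $V$.

Finally, let $r\ge d$. For large $b$, the bundle $V_0^\vee(bH)|_D$ is globally
generated, and its rank exceeds $\dim D$. Its general section $\phi$ therefore
vanishes nowhere, that is, $V_0\to\OO_D(bH)$ is surjective. As $D$ is a Cartier
divisor, $\OO_D(bH)$ has projective dimension one over $\OO_X$ at the points of
$D$. Hence $V$ is locally free. \qed

\bigskip

{\footnotesize
\parskip=2pt

{\large\bf References}

\bigskip

[Be] Beauville, A. : On the stability of the direct image of a generic vector
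bundle. Preprint (2000).

[C-L-V-1] Coskun, I., Larson, E. and Vogt, I. : Generic Beauville's conjecture.
arXiv:2307.04730.

[C-L-V-2] Coskun, I., Larson, E. and Vogt, I. : Stability of natural bundles on
curves. arXiv:2602.03944.

[EGA] Grothendieck, A. and Dieudonn\'e, J. : {\it \'El\'ements de g\'eom\'etrie
alg\'ebrique} II. Publ. Math. IHES 8 (1961).

[H-L] Huybrechts, D. and Lehn, M. : {\it The Geometry of Moduli Spaces of
Sheaves}, second edition. Cambridge University Press (2010).

[K] Kleiman, S. : The Picard scheme. In {\it Fundamental Algebraic Geometry},
Math. Surveys and Monographs 123, American Math. Soc. (2005).

[L-P] Lange, H. and Pauly, C. : On Frobenius-destabilized rank-2 vector bundles
over curves. arXiv:math/0309456.

[M] Maruyama, M. : On a family of algebraic vector bundles. In {\it Number
Theory, Algebraic Geometry and Commutative Algebra, in honor of Y. Akizuki},
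Kinokuniya (1973).

[Sc] Schwarzenberger, R. L. E. : Vector bundles on the projective plane.
Proc. London Math. Soc. (3) 11 (1961), 623-640.

[Su] Sun, X. : Direct images of bundles under Frobenius morphism.
Invent. Math. 173 (2008), 427-447.

}

\end{document}
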